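\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\q}{\mathbb{Q}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\add}{\mathrm{Add}}
\newcommand{\coll}{\mathrm{Col}}
\newcommand{\PFA}{\textsf{PFA}}

\begin{document}

\title{Weak guessing, approachability, and covering}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cox and Krueger used a diagonal Namba forcing to obtain stationarily many
indestructibly weakly guessing models of uniform cofinality $\omega_1$ which
are not internally unbounded. We give a short proof of their theorem which
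uses no Namba forcing and needs only one supercompact cardinal. Each of our
models is the intersection of a model provided by \textsf{PFA} with an initial
segment of $H(\aleph_{\omega+1})$ whose height is not approachable.
\end{abstract}

\maketitle

Guessing models were isolated by Viale-Weiss \cite{vialeweiss}, who showed
that \PFA\ provides stationarily many of them. Viale \cite{viale} derived the
singular cardinal hypothesis from guessing models which are also internally
unbounded, and Krueger \cite{krueger} later removed the extra assumption by
proving that a guessing model covers each of its bounded countable subsets.

For the weakly guessing models of Cox-Krueger \cite{ck}, covering can fail.
Starting from a supercompact cardinal and infinitely many measurable cardinals
above it, they produced stationarily many indestructibly weakly guessing
substructures of $H(\aleph_{\omega+1})$ which have uniform cofinality
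$\omega_1$ and are not internally unbounded. Their proof forces Martin's
maximum, turns the measurable cardinals into $\aleph_n$'s carrying Laver
ideals, and then uses a series of fusion arguments to show that a Namba forcing
built from these ideals has weak approximation properties. Levine \cite{levine}
gave a shorter proof of a weaker statement, using classical Namba forcing under
Martin's maximum. His models are indestructibly weakly $\omega_1$-guessing, but
they meet $\omega_2$ in an ordinal of countable cofinality, so they are not
weakly guessing and do not have uniform cofinality $\omega_1$.

We prove the full theorem, from a weaker hypothesis.

\begin{maintheorem}
If a supercompact cardinal is consistent, then so is the following statement.
Stationarily many $N \in P_{\omega_2}(H(\aleph_{\omega+1}))$ are
indestructibly weakly guessing, have uniform cofinality $\omega_1$, and fail
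to be internally unbounded. The failure is witnessed by a countably infinite
subset of $N \cap \aleph_\omega$ which has finite intersection with every
countable member of $N$.
\end{maintheorem}

The idea is that the uncovered set does not have to be added by forcing. A
model $M \prec H(\aleph_{\omega+1})$ of size $\aleph_\omega$ fails to cover
some countable $x \subseteq \aleph_\omega$, simply because it has too few
elements. If $\aleph_\omega$ is a strong limit and the height of $M$ is a
non-approachable ordinal of cofinality $\omega_1$, then $M$ also contains every
$\omega_n$-sequence of ordinals ($n \ge 1$) whose proper initial segments it
contains. Now take an ordinary guessing model $K$ with $M, x \in K$. Then
$K \cap M$ inherits weak guessing from $K$ and the failure of covering from $M$.

This intersection argument is the contribution of the present paper. Its two
inputs are known: the models $K$ are due to Viale-Weiss, and the
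non-approachable ordinals are obtained by an argument of Shelah \cite{shelah}.
We prove both in the form that we need, and we use no result of \cite{ck}.

\bigskip

Section 1 lists the definitions and the classical theorems which we quote.
Section 2 constructs the models $K$. Section 3 contains the intersection
argument. Section 4 obtains its hypotheses from a supercompact cardinal, and
records a consequence for Martin's maximum.

\section{Background}

Basic facts about proper forcing, stationary sets, and supercompact cardinals
can be found in \cite{jech}. In particular, a family of subsets of $H(\lambda)$
of size $\omega_1$ is stationary in $P_{\omega_2}(H(\lambda))$ provided that
for every $F : H(\lambda)^{<\omega} \to H(\lambda)$, some member of the family
includes $\omega_1$ and is closed under $F$.

The following notions are those of \cite{ck}.

\begin{definition}
Suppose that $\omega_1 \subseteq N \prec H(\aleph_{\omega+1})$ and
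$|N| = \omega_1$.
\begin{enumerate}
\item $N$ is \emph{internally unbounded} if each countable subset of $N$ is
included in a countable member of $N$.
\item $N$ has \emph{uniform cofinality $\omega_1$} if $\sup(N \cap On)$ has
cofinality $\omega_1$, and so does $\sup(N \cap \alpha)$ for each
$\alpha \in N$ of uncountable cofinality.
\item For a regular uncountable $\kappa \in N$, $N$ is \emph{weakly
$\kappa$-guessing} if every $f : \sup(N \cap \kappa) \to On$ with cofinally
many proper initial segments in $N$ extends to a function in $N$ with domain
$\kappa$.
\item $N$ is \emph{indestructibly weakly guessing} if for each regular
uncountable $\kappa \in N$, $N$ is weakly $\kappa$-guessing in every generic
extension which preserves $\omega_1$.
\end{enumerate}
\end{definition}

The cardinals $\kappa$ in (3) and (4) are exactly the $\omega_n$ for
$1 \le n < \omega$.

We quote four standard theorems.

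\begin{thm}[{see \cite[Lemma 13]{hamkins}}]\label{approx}
For any $\gamma \ge \omega_1$, the proper forcing
$\add(\omega) * \coll(\omega_1,\gamma)$ has the $\omega_1$-approximation
property. That is, if $d$ is a subset of $V$ in the extension, and
$d \cap a \in V$ for every $a \in V$ which is countable in $V$, then $d \in V$.
\end{thm}

\begin{thm}[Baumgartner-Malitz-Reinhardt \cite{bmr}]\label{special}
If $R$ is a tree without uncountable chains, then some c.c.c.\ forcing adds a
function from $R$ to $\omega$ which is injective on chains.
\end{thm}

\begin{thm}[{Woodin \cite[proof of Theorem 2.53]{woodin}}]\label{generic}
Assume \PFA. If $\q$ is proper and $\theta$ is a sufficiently large regular
cardinal, then for stationarily many $K \in P_{\omega_2}(H(\theta))$ with
$\omega_1 \subseteq K$, there is a filter on $\q$ which meets $D \cap K$ for
every dense $D \subseteq \q$ in $K$.
\end{thm}

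\begin{thm}[{Baumgartner; see \cite[Theorem 31.21]{jech}}]\label{pfa}
If $\kappa$ is supercompact, then there is a proper, $\kappa$-c.c.\ forcing of
size $\kappa$ which forces \PFA\ and $\kappa = \omega_2$.
\end{thm}

\section{Weak guessing under \PFA}

In this section and the next, $\mu := \aleph_\omega$ and
$\lambda := \aleph_{\omega+1}$.

The following proposition is a special case of the theorem of Viale-Weiss
\cite[Section 4]{vialeweiss}, in the indestructible form noted in
\cite[Section 4]{igmp}. The proof is a version of theirs, and the coloring in
it goes back to Baumgartner \cite[Section 7]{baumgartner}.

\begin{proposition}\label{guess}
Assume \PFA. For all sufficiently large regular $\theta$, there are
stationarily many $K \in P_{\omega_2}(H(\theta))$ with
$\omega_1 \subseteq K \prec H(\theta)$ such that for all $1 \le n < \omega$:
\begin{enumerate}
\item $\sup(K \cap \omega_n)$ has cofinality $\omega_1$;
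\item if $f : \sup(K \cap \omega_n) \to On$ lies in a generic extension which
preserves $\omega_1$, and cofinally many proper initial segments of $f$ are in
$K \cap H(\lambda)$, then $f$ extends to some $g : \omega_n \to \lambda$ in $K$.
\end{enumerate}
In (2), $\omega_n$, $\lambda$, and $H(\lambda)$ are those of the ground model.
\end{proposition}

\begin{proof}
Let $T \in V$ be the tree of all functions from an ordinal $\le \mu$ into
$\lambda$, ordered by inclusion. We first find a proper forcing which adds
functions $b : T \to T$ and $h : T \to \omega$ such that for all $s,t \in T$,
\begin{equation}
t \subseteq b(t), \qquad \text{and} \qquad
\text{if } s \subseteq t \text{ and } h(s) = h(t), \text{ then } b(s) = b(t).
\tag{$*$}
\end{equation}

Force with $\add(\omega) * \coll(\omega_1,|T|)$, and in the extension list $T$
as $\langle t_\xi : \xi < \omega_1 \rangle$. Let $b(t)$ be the first $t_\xi$
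with $t \subseteq t_\xi$. Let $r(t)$ be the shortest $s \subseteq t$ in $T$
with $b(s) = b(t)$, and let $R := \ran(r)$. By this minimality, $b$ is
injective on chains of $R$.

Suppose that $R$ has an uncountable chain, and hence a chain $C$ of order type
$\omega_1$. Each countable $a \in V$ satisfies $a \cap \bigcup C = a \cap t$
for some $t \in C$. So $\bigcup C \in V$ by Theorem \ref{approx}, and therefore
$\bigcup C = t_\xi$ for some $\xi$. But then $b$ maps $C$ injectively into the
countable set $\{ t_\eta : \eta \le \xi \}$, which is impossible.

By Theorem \ref{special}, a further c.c.c.\ forcing adds $h_0 : R \to \omega$
which is injective on chains. Let $h := h_0 \circ r$. If $s \subseteq t$ and
$h(s) = h(t)$, then $r(s)$ and $r(t)$ are comparable and have the same color.
So they are equal, and $b(s) = b(t)$. This gives $(*)$.

Let $\q$ be the whole iteration. Since $\q$ is proper and collapses $\mu$ to
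$\omega_1$, it also adds increasing cofinal maps
$c_n : \omega_1 \to \omega_n^V$ for $1 \le n < \omega$. Back in $V$, consider
any $K \prec H(\theta)$ as in Theorem \ref{generic} which contains $\q$, $T$,
and names for $b$, $h$, and the $c_n$. Let $G$ be the filter given by that
theorem.

For each argument in $K$, the value of each of these names is decided by a
condition in $G \cap K$, and so belongs to $K$. As $G$ is a filter, these
decisions define functions $b : T \cap K \to T \cap K$ and
$h : T \cap K \to \omega$ satisfying $(*)$, and increasing maps
$c_n : \omega_1 \to K \cap \omega_n$. For $\alpha \in K \cap \omega_n$, the
dense set of conditions which force $\dot c_n(i) > \alpha$ for some specific
$i$ is in $K$. Hence $c_n$ is cofinal in $K \cap \omega_n$, which proves (1).

Let $f$ be as in (2). Cofinally many initial segments of $f$ lie in $T \cap K$.
Since $\dom(f)$ still has cofinality $\omega_1$ in the extension, $h$ is
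constant on cofinally many of them. By $(*)$, $b$ takes a single value
$u \in T \cap K$ on these, and $f \subseteq u$. The ordinal $\dom(u)$ is in $K$
and is at least $\sup(K \cap \omega_n)$, so it is at least $\omega_n$. Let
$g := u \restriction \omega_n$.
\end{proof}

\section{Approachability and covering}

Assume in this section that $\mu$ is a strong limit and $2^\mu = \lambda$. Fix
an enumeration $\vec z = \langle z_\alpha : \alpha < \lambda \rangle$ of
$H(\lambda)$ without repetitions, and let
$M_\delta := \{ z_\alpha : \alpha < \delta \}$. Let $E$ be the club of
$\delta < \lambda$ such that $M_\delta \prec (H(\lambda),\in,\vec z)$ and
$M_\delta \cap \lambda = \delta$. For $\delta \in E$, the model $M_\delta$ has
size $\mu$ and includes $\mu + 1$, so it is transitive.

\begin{definition}
An ordinal $\delta < \lambda$ of cofinality $\omega_1$ is \emph{approachable}
if there is a cofinal $A \subseteq \delta$ of order type $\omega_1$ such that
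$A \cap \beta \in M_\delta$ for all $\beta < \delta$.
\end{definition}

This is Shelah's notion of approachability with respect to $\vec z$. Any two
enumerations yield the same sets $M_\delta$ on a club.

The pigeonhole step in the next proof resembles the treatment of countable
unions of models in \cite[Section 4]{ck}.

\begin{lemma}\label{branch}
Suppose that $\delta \in E$ has cofinality $\omega_1$ and is not approachable.
If $1 \le n < \omega$ and every proper initial segment of
$g : \omega_n \to \lambda$ is in $M_\delta$, then $g \in M_\delta$.
\end{lemma}

\begin{proof}
Define an injection $e : \omega_n \to \delta$ by $g \restriction i = z_{e(i)}$.

We claim that $e^{-1}[\beta]$ is unbounded in $\omega_n$ for some
$\beta < \delta$. Suppose not. As $\cf(\delta) = \omega_1$, $\omega_n$ is then a
union of $\omega_1$ many bounded sets, so $n = 1$. The set $A := \ran(e)$ is
uncountable, while $A \cap \beta$ is countable for each $\beta < \delta$. So $A$
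is cofinal in $\delta$ and has order type $\omega_1$. Moreover,
$A \cap \beta = e[i] \cap \beta$ for all large enough $i < \omega_1$, and $e[i]$
is in $M_\delta$ because it is definable from $g \restriction i$ and $\vec z$.
Thus $\delta$ is approachable, a contradiction.

Fix $\beta$ as in the claim. By elementarity, $M_\beta \in M_\delta$, and
$M_\beta$ is a union of countably many sets in $M_\delta$ of size less than
$\mu$. One of these sets, say $y$, contains $g \restriction i$ for unboundedly
many $i < \omega_n$. So $g$ is the union of a subset of $y$. Since $\mu$ is a
strong limit, the power set of $y$ is in $H(\lambda)$, and hence in $M_\delta$.
By transitivity every subset of $y$ is in $M_\delta$, and therefore so is $g$.
\end{proof}

The next lemma is the usual diagonal argument at a singular cardinal.

\begin{lemma}\label{diagonal}
If $|M| \le \mu$, then there is a countably infinite $x \subseteq \mu$ which
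has finite intersection with every countable member of $M$.
\end{lemma}

\begin{proof}
Let $\langle d_\xi : \xi < \mu \rangle$ be a sequence of countable sets which
lists every countable member of $M$. For $k < \omega$, choose
$x_k \in \omega_{k+1} \setminus \omega_k$ outside of
$\bigcup \{ d_\xi : \xi < \omega_k \}$, and let $x := \{ x_k : k < \omega \}$.
\end{proof}

\begin{thm}\label{intersect}
Assume \PFA, that $\mu$ is a strong limit with $2^\mu = \lambda$, and that
stationarily many $\delta < \lambda$ of cofinality $\omega_1$ are not
approachable. Then the statement in the Main Theorem holds.
\end{thm}

\begin{proof}
Let $F : H(\lambda)^{<\omega} \to H(\lambda)$. Choose a non-approachable
$\delta \in E$ of cofinality $\omega_1$ such that $M := M_\delta$ is closed
under $F$. Let $x$ be given by Lemma \ref{diagonal} for $M$, and let $K$ be as
in Proposition \ref{guess} with $F, M, \delta, x \in K$. Define
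$$
N := K \cap M.
$$
Then $N$ is closed under $F$, includes $\omega_1$, and has size $\omega_1$.
Since $M \in K$, we have $N \prec M \prec H(\lambda)$. Also
$N \cap On = K \cap \delta$, and in particular $N \cap \mu = K \cap \mu$.

\emph{Failure of covering.} As $x \in K$ is countable,
$x \subseteq K \cap \mu = N \cap \mu$. Every countable member of $N$ is in $M$,
and so has finite intersection with $x$.

\emph{Uniform cofinality.} The model $K$ contains a cofinal map from $\omega_1$
to $\delta$, so $\sup(N \cap On) = \delta$, which has cofinality $\omega_1$. If
$\alpha \in N$ has uncountable cofinality, say $\omega_n$, then an increasing
cofinal map $\omega_n \to \alpha$ in $N$ sends
$N \cap \omega_n = K \cap \omega_n$ cofinally into $N \cap \alpha$. So
$\cf(\sup(N \cap \alpha)) = \omega_1$ by Proposition \ref{guess}(1).

\emph{Indestructible weak guessing.} Let $1 \le n < \omega$. Suppose that in a
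generic extension which preserves $\omega_1$,
$f : \sup(N \cap \omega_n) \to On$ has cofinally many proper initial segments
in $N$. Then $f \restriction i \in N$ for all $i \in N \cap \omega_n$. By
Proposition \ref{guess}(2), $f$ extends to some $g : \omega_n \to \lambda$ in
$K$.

Now argue in the ground model, which contains $g$. For every
$i \in K \cap \omega_n$ we have $g \restriction i = f \restriction i \in M$.
Since $g$ and $M$ are in $K$, elementarity gives $g \restriction i \in M$ for
\emph{all} $i < \omega_n$. By Lemma \ref{branch}, $g \in M$. Hence $g \in N$.
\end{proof}

\section{The main theorem}

It remains to force the hypotheses of Theorem \ref{intersect}. We follow
Shelah's method \cite{shelah} for making approachability fail at
$\aleph_{\omega+1}$ (see also \cite[Section 3]{eisworth}), with the forcing for
\PFA\ as the final collapse.

Let $\kappa$ be supercompact in $V$. By Menas \cite{menas}, we may assume
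\textsf{GCH}. From now on, $\mu := \kappa^{+\omega}$ and $\lambda := \mu^+$. Let
$\vec a = \langle a_\alpha : \alpha < \lambda \rangle$ enumerate the subsets of
$\lambda$ of size less than $\kappa$.

\begin{lemma}\label{reflect}
There are an infinite cardinal $\nu < \kappa$ and a stationary set
$S \subseteq \lambda$ such that each $\delta \in S$ has cofinality $\nu^+$ and
has a stationary subset $X_\delta$ satisfying $|X_\delta \cap a_\alpha| < \nu$
for all $\alpha < \delta$.
\end{lemma}

\begin{proof}
Let $S^*$ be the set of $\delta < \lambda$ which have the stated property for
some infinite cardinal $\nu < \kappa$. As $\kappa < \lambda$, it is enough to
show that $S^*$ is stationary. Let $j : V \to V'$ be elementary with critical
point $\kappa$, where $j(\kappa) > \lambda$ and $V'$ is closed under
$\lambda$-sequences. Put $X := j[\lambda]$ and
$\delta := \sup(X) < j(\lambda)$. Since $\delta \in j(C)$ for every club
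$C \subseteq \lambda$, it suffices to check that $\delta \in j(S^*)$. We show
that $\mu < j(\kappa)$ and $X$ witness this in $V'$.

The ordinal $\delta$ has cofinality $\mu^+$. The set $X$ is cofinal in $\delta$
and closed under countable suprema, so it is stationary in $\delta$. Given
$\alpha < \delta$, choose $\beta < \lambda$ with $\alpha < j(\beta)$, and write
$\beta = \bigcup_{k < \omega} D_k$ where $|D_k| < \mu$. Then
$\alpha \in j(D_k)$ for some $k$. The set
$y := \bigcup \{ a_\xi : \xi \in D_k \}$ has size less than $\mu$, and
$j(\vec a)_\alpha \subseteq j(y)$. So $X \cap j(\vec a)_\alpha$ is a subset of
$X \cap j(y) = j[y]$, which has size less than $\mu$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Fix $\nu$, $S$, and the sets $X_\delta$ as in Lemma \ref{reflect}. Force with
$\coll(\omega,\nu)$. This forcing has size less than $\kappa$, so $\kappa$
remains supercompact. Then force with the poset of Theorem \ref{pfa}, and call
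the resulting model $W$.

In $W$, \PFA\ holds, $\omega_1 = (\nu^+)^V$, and $\omega_2 = \kappa$. The
two-step iteration is $\kappa$-c.c.\ and has a dense subset of size $\kappa$.
So in $W$ we have $\mu = \aleph_\omega$ and $\lambda = \aleph_{\omega+1}$, and
by counting names, $\mu$ is a strong limit and $2^\mu = \lambda$. The chain
condition also implies that $S$ is stationary in $W$, and that every countable
subset of $\lambda$ in $W$ is included in some $a_\alpha$.

Each $\delta \in S$ has cofinality $\omega_1$ in $W$, and $X_\delta$ is still
stationary in $\delta$. Indeed, the first forcing has size
$\nu < \cf^V(\delta)$, and the second is proper and so preserves stationary
subsets of ordinals of cofinality $\omega_1$.

Work in $W$, and define $M_\delta$ and $E$ as in Section 3. For club many
$\delta \in E$, every countable subset of $\lambda$ in $M_\delta$ is included in
$a_\alpha$ for some $\alpha < \delta$. We show that no such $\delta$ in $S$ is
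approachable. By Theorem \ref{intersect}, this will finish the proof.

Suppose that $A$ witnesses that $\delta$ is approachable, and let $C$ be the
club of limit points of $A$ below $\delta$. Then $C \cap X_\delta$ is
uncountable. Since $\nu$ is now a countable ordinal, there is $\beta < \delta$
such that $C \cap X_\delta \cap \beta$ has order type at least $\nu$. The set
$C \cap \beta$ is countable, and it is in $M_\delta$ because it is definable
from $A \cap \beta$ and $\beta$. So $C \cap \beta \subseteq a_\alpha$ for some
$\alpha < \delta$, and hence $X_\delta \cap a_\alpha$ has order type at least
$\nu$. This is impossible, since in $V$, $\nu$ is a cardinal and
$|X_\delta \cap a_\alpha| < \nu$.
\end{proof}

\bigskip

Cox and Krueger asked whether Martin's maximum by itself yields their models
\cite[Question 1]{ck}. Theorem \ref{intersect} gives a positive answer when
$\aleph_\omega$ is a strong limit. Here we quote a theorem of Magidor, which was
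not needed above: under Martin's maximum, the set
$\aleph_{\omega+1} \cap \cof(\omega_1)$ is not in the approachability ideal
$I[\aleph_{\omega+1}]$ (see \cite[Section 1]{sharonviale} and \cite{cm}).

\begin{corollary}\label{mm}
If Martin's maximum holds and $\aleph_\omega$ is a strong limit, then the
statement in the Main Theorem holds.
\end{corollary}

\begin{proof}
Martin's maximum implies \PFA\ and the singular cardinal hypothesis \cite{fms},
so $2^{\aleph_\omega} = \aleph_{\omega+1}$. By Magidor's theorem, stationarily
many ordinals below $\aleph_{\omega+1}$ of cofinality $\omega_1$ are not
approachable. Apply Theorem \ref{intersect}.
\end{proof}

The argument leaves two questions open.
\begin{enumerate}
\item Can the strong limit assumption be dropped from Corollary \ref{mm}?
\item Is the statement in the Main Theorem consistent with the approachability
property at $\aleph_\omega$?
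\end{enumerate}

\end{document}
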